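\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[numbers]{natbib}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof of Superuniformity for Sampled Elements Under Distributional Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lunde, Yang, Levina and Zhu proved that a conformal $p$-value computed from a
random subset of the indices is superuniform, given that the test index is
sampled, whenever the scores and sampling indicators are jointly invariant
under bijections that generate a transitive group. We prove this theorem, with
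the same hypotheses and conclusion, in two short steps that use no auxiliary
results. The excess rejection probabilities of the indices have a nonpositive
sum, and symmetry makes them equal. The proof needs no random tie-breaking, no
decomposition by sample size, and no invariance property of the generated
group. Finite-sample validity of full and split conformal prediction for
jointly exchangeable arrays follows.
\end{abstract}

\section{Introduction}

Conformal prediction measures how unusual a test point is by ranking its score
among calibration scores. For network data, the usual justification of this
rank meets two obstacles. Scores attached to pairs of nodes are not
exchangeable, and the set of observed pairs may itself depend on the data.
\citet{lunde2026} overcome both with their key result, Theorem 5.1 of that
paper. For scores $W_k$, a random sample $\cK$ and a fixed index $i$, it gives
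\begin{align*}
P\left( \frac{1}{|\cK|}\sum_{k \in \cK} \mathbbm{1}(W_k \geq W_i) \leq t
\ \biggr\rvert \ i \in \cK \right) \leq t
\end{align*}
under a transitive symmetry of the scores and the sample together.

In this paper, we give a simpler proof. The idea is to study one number for
each index $j$ instead of the distribution of a rank. This number is the
probability that $j$ is sampled and rejected at level $t$, minus $t$ times the
probability that $j$ is sampled. These numbers have a nonpositive sum for
\emph{every} joint law of the scores and the sample, ties included. Each given
symmetry leaves them unchanged, so transitivity makes them equal. Hence all of
them are nonpositive, which is the theorem.

The theorem is stated in Section \ref{sec-beyond} and proved in full in
Appendix \ref{app-main}. The ingredients are classical. Our contribution is to
show that the additional constructions in the existing proofs can be omitted.

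\section{Related Work}

\subsection{Conformal Prediction and Predictive Inference}

Bounding the number of points that can look unusual, and then appealing to
symmetry, is the standard way to validate conformal prediction; see
\citet{vovk2005}, \citet{angelopoulos2024}, and the ``strange points'' of
\citet{barber2023}. The counting bound we use is well known. It is the case of
zero--one weights in a weighted rank inequality of \citet{harrison2012}, and we
include its two-sentence proof. Summing centered coverage indicators over a
data-dependent subgroup is also not new. \citet{gibbs2025} do so for
exchangeable data, as do \citet{fan2026} for subgroups defined by missingness
patterns. In those papers, the sign of the sum comes from the optimality
conditions of a quantile regression.

For fully observed data, \citet{lei2021} establish validity of ranks under
cyclic invariance, and \citet{dobriban2025} treat general groups. A common
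argument for permutation tests averages over the group and then applies
Harrison's inequality; see, for example, \citet{hore2026}. To adapt it here,
one would also show that the whole generated group preserves the law, and that
a uniform group element sends the test index to a uniform index. Our proof
uses neither fact.

\subsection{Dyadic Regression and Sampled Elements}

\citet{lunde2025} study node-level responses under joint exchangeability, and
\citet{lunde2026} consider dyadic responses with a random mask. The latter
paper contains the only two proofs of Theorem \ref{thm-main} that we know of.
The first builds a bijection between events on which the test point has
consecutive ranks, using the orbitals of a permutation group.

Their second proof is much shorter and is the closest to ours. It extends the
invariance from the given bijections to the group they generate, and breaks
ties with independent uniform variables and a lexicographic order. It then
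uses a proposition on equivariant transformations to show that the pairs of
ranks and sampling indicators are identically distributed. Finally, it sums
over the indices, counting small ranks exactly for each sample size. We keep
the sum over indices and the relabeling behind their equivariance step.
Remark \ref{rem-comparison} explains why the rest is not needed.

\section{Problem Setup}
\label{sec-setup}

\subsection{Jointly Exchangeable Arrays}

Let $D = (D_{uv})_{u,v \in [n]}$ collect all of the data used by a procedure:
responses $Y_{uv}$, covariates and masks. One component of $D$ is a binary
matrix $M$ marking the pairs used for calibration, including the test pair.
For split conformal prediction, the training mask is a further component. We
write $D^\sigma = (D_{\sigma(u)\sigma(v)})_{u,v \in [n]}$ for a permutation
$\sigma$ of $[n]$. Fix a set of nodes $U \subseteq [n]$ such that $M$ vanishes
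outside $U \times U$, and let $\Sigma_U$ be the set of permutations that fix
every node outside $U$.

\begin{assumption}[Joint Exchangeability]
\label{as-exch}
$D^\sigma \stackrel{d}{=} D$ for all $\sigma \in \Sigma_U$.
\end{assumption}

\subsection{Nonconformity Scores}

\begin{assumption}[Equivariant Scores]
\label{as-score}
The array of scores is $S = \Psi(D)$, where $\Psi$ is measurable and
$\Psi(D^\sigma) = \Psi(D)^\sigma$ for all $\sigma \in \Sigma_U$.
\end{assumption}

In \citep{lunde2026}, the network covariates and fitted values are assumed to
be equivariant, and a single score function is applied to every entry.
Composing these maps gives Assumption \ref{as-score}. The two assumptions
above are used only in the next section.

\section{Conformal Prediction for Sampled Elements}
\label{sec-sampled}

Let $\cN$ be the set of ordered pairs of distinct nodes in $U$. If $S$ and $M$
are symmetric, we may instead use unordered pairs. Put
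$\cK = \{f \in \cN : M_f = 1\}$ and, for $e \in \cK$,
\begin{align*}
\Pi_e = \frac{1}{|\cK|} \sum_{f \in \cK} \mathbbm{1}(S_f \geq S_e).
\end{align*}
The prediction set $\widehat{C}_e$ consists of the values $y$ for which
$\Pi_e > \alpha$ when the scores are computed with $y$ in place of $Y_e$.

\begin{corollary}[Finite-Sample Validity for Arrays]
\label{cor-array}
Suppose that Assumptions \ref{as-exch} and \ref{as-score} hold, and let
$e \in \cN$ satisfy $P(M_e = 1) > 0$. Then, for all $t, \alpha \in [0,1]$,
\begin{align*}
P(\Pi_e \leq t \mid M_e = 1) \leq t, \qquad
P(Y_e \in \widehat{C}_e \mid M_e = 1) \geq 1-\alpha.
\end{align*}
\end{corollary}

Taking $U = [n]$ and $M$ to be the observation mask gives the guarantee for
full conformal prediction in \citep[Theorem 4.1]{lunde2026}. Taking $M$ to be
the calibration mask gives the guarantee for split conformal prediction in
\citep[Theorem 4.2]{lunde2026}. The corollary is a special case of the general
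result that we state next.

\section{Beyond Exchangeability}
\label{sec-beyond}

Now let $\cN$ be any finite nonempty set. Let $(W_j)_{j \in \cN}$ be random
variables with values in $[-\infty,\infty]$, and let $\cK$ be a random subset
of $\cN$. The subset may be empty and may depend on the scores in any way. For
a bijection $g$ of $\cN$, define
\begin{align*}
L_j = \bigl(W_j, \mathbbm{1}(j \in \cK)\bigr), \qquad
L = (L_j)_{j \in \cN}, \qquad gL = (L_{g(j)})_{j \in \cN}.
\end{align*}
A collection $\cG$ of bijections of $\cN$ \emph{generates a transitive group}
if any index can be reached from any other by finitely many moves of the form
$j \mapsto g(j)$ or $j \mapsto g^{-1}(j)$ with $g \in \cG$. For $j \in \cK$,
let
\begin{align*}
\Pi_j = \frac{1}{|\cK|} \sum_{k \in \cK} \mathbbm{1}(W_k \geq W_j).
\end{align*}

\begin{theorem}[Superuniformity for Sampled Elements, {\citep[Theorem 5.1]{lunde2026}}]
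\label{thm-main}
Suppose that $gL \stackrel{d}{=} L$ for all $g \in \cG$, and that $\cG$
generates a transitive group. Then, for every $i \in \cN$ with
$P(i \in \cK) > 0$ and every $t \in [0,1]$,
\begin{align*}
P(\Pi_i \leq t \mid i \in \cK) \leq t.
\end{align*}
\end{theorem}

\begin{remark}[Notation]
Our $\cG$ is the collection $\cG^{\cN}$ of \citep{lunde2026}, which need not
be closed under composition. There, $\cN$ is the set of indices with a
positive probability of being sampled, so $\cK \subseteq \cN$ almost surely.
The meanings of $\cN$ and $L$ are not displayed with the original statement,
and we take them from its proofs. Choosing $\cK = \cN$ gives the fully
observed case, \citep[Proposition 5.1]{lunde2026}.
\end{remark}

\begin{remark}[Comparison to Previous Proofs]
\label{rem-comparison}
Three parts of the shorter proof in \citep{lunde2026} disappear.
\begin{enumerate}
\item Tie-breaking serves to make the number of small ranks exactly
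$\lfloor t|\cK| \rfloor$. Only an upper bound is needed, and the rejected
index with the lowest score supplies it whether or not there are ties.
\item The decomposition by sample size is unnecessary, because that upper
bound holds for each outcome and is linear in $|\cK|$.
\item The law of $L$ is never transported along a composition or an inverse.
We use each $g \in \cG$ only to equate two real numbers, and these equalities
can be chained directly.
\end{enumerate}
\end{remark}

The earlier proofs also identify the exact law of the rank when there are no
ties. Although this is not part of the theorem, the short argument retains it.

\begin{proposition}[Conditioning on the Sample Size]
\label{prop-exact}
Under the conditions of Theorem \ref{thm-main}, if
$P(i \in \cK, |\cK| = c) > 0$, then
\begin{align*}
P(\Pi_i \leq t \mid i \in \cK, \ |\cK| = c) \leq \frac{\lfloor tc \rfloor}{c}.
\end{align*}
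Equality holds if the sampled scores are almost surely distinct.
\end{proposition}

\section{Discussion}

Our proof consists of a counting bound and one use of transitivity, and both
are inherent in the statement. The counting bound is itself a special case of
the theorem. To see this, fix the scores and a nonempty sample, and relabel
them by a uniformly random cyclic shift of $\cN$. The conditional probability
in the theorem is then exactly the fraction of sampled indices that are
rejected.

Transitivity cannot be dropped either. If the orbit $O$ of $i$ is not all of
$\cN$, take $\cK = \cN$ and $W_j = \mathbbm{1}(j \in O)$. Then $gL = L$ for
all $g \in \cG$, while $\Pi_i = |O|/|\cN| < 1$ with certainty, so the
conclusion fails at $t = |O|/|\cN|$.

We have considered only finite-sample guarantees for sampled elements. The
asymptotic results for missing elements in \citep[Section 6]{lunde2026} also
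involve graphon estimation, and we do not address them.

\appendix
\section{Appendix}

\subsection{Proofs for Section \ref{sec-beyond}: Beyond Exchangeability}
\label{app-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let
\begin{align*}
\cA = \{ j \in \cK : \Pi_j \leq t \}, \qquad
d(j) = P(j \in \cA) - t \, P(j \in \cK).
\end{align*}
The claim is that $d(i) \leq 0$.

\medskip
\noindent\textbf{Step 1: The sum of $d$ is nonpositive.}
If $\cA$ is nonempty, let $a$ be a member of $\cA$ with the lowest score. Then
$\cA \subseteq \{k \in \cK : W_k \geq W_a\}$, and this set has
$\Pi_a |\cK| \leq t|\cK|$ elements. Thus $|\cA| \leq t|\cK|$ for every
outcome, and
\begin{align*}
\sum_{j \in \cN} d(j) = E\bigl[\, |\cA| - t|\cK| \,\bigr] \leq 0.
\end{align*}

\noindent\textbf{Step 2: The function $d$ is constant.}
Let $g \in \cG$. Replacing $L$ by $gL$ only renames the indices, so it turns
$\cK$ into $g^{-1}(\cK)$ and $\cA$ into $g^{-1}(\cA)$. Since
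$gL \stackrel{d}{=} L$,
\begin{align*}
d(j) = P\bigl(j \in g^{-1}(\cA)\bigr) - t \, P\bigl(j \in g^{-1}(\cK)\bigr)
= d(g(j)) \qquad \text{for all } j \in \cN.
\end{align*}
So $d$ agrees at the two ends of every move, and by transitivity it is
constant. By Step 1, this constant is nonpositive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exact}]
Repeat the argument with
\begin{align*}
d_c(j) = P(j \in \cA, \ |\cK| = c)
- \frac{\lfloor tc \rfloor}{c} \, P(j \in \cK, \ |\cK| = c).
\end{align*}
Renaming indices preserves $|\cK|$, so Step 2 shows that $d_c$ is constant.
Its sum is $E[(|\cA| - \lfloor tc \rfloor)\mathbbm{1}(|\cK| = c)]$. This is
nonpositive because, on $\{|\cK| = c\}$, the integer $|\cA|$ is at most $tc$.
If the $c$ sampled scores are distinct, their $p$-values are
$1/c, 2/c, \ldots, 1$, so $|\cA| = \lfloor tc \rfloor$ and the sum is zero.
Hence $d_c(i) \leq 0$, with equality when the sampled scores are almost surely
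distinct. Dividing by $P(i \in \cK, |\cK| = c)$ gives the result.
\end{proof}

\subsection{Proofs for Section \ref{sec-sampled}: Conformal Prediction for Sampled Elements}

\begin{proof}[Proof of Corollary \ref{cor-array}]
Take $L = (S_f, M_f)_{f \in \cN}$. Each $\sigma \in \Sigma_U$ induces a
bijection $g_\sigma$ of $\cN$ by acting on both nodes of a pair. By Assumption
\ref{as-score}, $g_\sigma L$ is the same function of $D^\sigma$ as $L$ is of
$D$. Assumption \ref{as-exch} therefore gives $g_\sigma L \stackrel{d}{=} L$.
Any pair of distinct nodes in $U$ is sent to any other by some
$\sigma \in \Sigma_U$, so Theorem \ref{thm-main} yields the first inequality.
For the second, note that on $\{M_e = 1\}$ we have $Y_e \in \widehat{C}_e$
exactly when $\Pi_e > \alpha$, and take $t = \alpha$.
\end{proof}

\end{document}
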